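\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{Condition}{Condition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\begin{document}
\title{\Large\bf Large deviations for stochastic porous media equations and maximal monotone inclusions driven by L\'evy noise under Cram\'er's condition}
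\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{135mm}
{\bf Abstract.} We prove well-posedness and a large deviation principle (LDP) for evolution inclusions with multiplicative L\'evy noise, governed by an arbitrary maximal monotone operator on a separable Hilbert space. No compactness, coercivity, growth or interior condition is imposed on the operator. The jump coefficient is Lipschitz, with a Lipschitz constant having one exponential moment, and it satisfies Cram\'er's condition at each state. For densely defined operators, Cram\'er's condition is shown to be necessary as well. The results apply to stochastic generalized porous media equations on $\sigma$-finite measure spaces, with any maximal monotone graph as nonlinearity. For Lipschitz nonlinearities they extend the theorem of Wu and Zhai to all initial data in the state space, remove its $L^2$ growth assumption, and replace its square-exponential moment assumption by the optimal one.

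\vspace{3mm}{\bf Keywords.} stochastic porous media equations; maximal monotone operators; L\'evy noise; large deviation principle; Cram\'er's condition; weak convergence.
\end{minipage}
\end{center}

\section{Introduction}

Let $(E,\mathcal B(E),\mu)$ be a standard $\sigma$-finite measure space, and let $L$ generate a symmetric sub-Markovian strongly continuous contraction semigroup on $L^2(\mu)$. We ask for which nonlinearities, initial data and jump coefficients a large deviation principle (LDP) holds, as $\epsilon\to0$, for the stochastic generalized porous media equation
\begin{equation}\label{pme}
dX^\epsilon(t)\in L\Psi(X^\epsilon(t))dt+\epsilon\int_Zf(t,X^\epsilon(t-),z)\widetilde N^{\epsilon^{-1}}(dz,dt),\qquad X^\epsilon(0)=x.
\end{equation}
Here $\Psi$ is a maximal monotone graph in $\R^2$ with $0\in\Psi(0)$, and $\widetilde N^{\epsilon^{-1}}$ is a compensated Poisson random measure with intensity $\epsilon^{-1}\nu(dz)dt$. Examples of $\Psi$ are the Stefan nonlinearity, the powers $|r|^{m-1}r$ for all $m>0$, the sign graph of self-organized criticality, and functions of exponential growth. Examples of $L$ are Laplacians and fractional Laplacians on open subsets of $\R^d$, and Laplacians on fractals. For background we refer to \cite{RRW,RWX}.

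Wu and Zhai \cite{WZ} proved the LDP for \eqref{pme} in the space $F_{1,2}^*=D(\sqrt{-L})^*$, without compact embeddings. They assume that $\Psi$ is Lipschitz and that $x\in L^2(\mu)$. They also assume that $f$ has linear growth in both $L^2(\mu)$ and $F^*_{1,2}$, and that the growth constant in $F_{1,2}^*$ has a square-exponential moment. Wu, Zhai and Zhu \cite{WZZ}, improving on \cite{XZ}, then treated single-valued, coercive, locally monotone operators of polynomial growth in a Gelfand triple. They need only one exponential moment of the Lipschitz constant of $f$, but they keep the square-exponential moment of its growth constant. That assumption goes back to \cite{BCD} and is still made in the recent paper \cite{GS}. Exponential moments of all orders, that is, Cram\'er's condition, are known to suffice for L\'evy processes \cite{dA} and for finite-dimensional equations \cite[Chapter 10]{BD}. For real L\'evy processes it is classical that without them discontinuous paths acquire finite cost \cite{LS}.

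We treat \eqref{pme} as a special case of the inclusion
\begin{equation}\label{inc}
\begin{aligned}
dX^\epsilon(t)+AX^\epsilon(t)dt\ni{}& b(t,X^\epsilon(t))dt+\sqrt\epsilon\,\sigma(t,X^\epsilon(t))dW(t)\\
&+\epsilon\int_Zf(t,X^\epsilon(t-),z)\widetilde N^{\epsilon^{-1}}(dz,dt),\qquad X^\epsilon(0)=x,
\end{aligned}
\end{equation}
where $A$ is \emph{any} maximal monotone operator on a separable Hilbert space $H$ and $W$ is a cylindrical Wiener process. We prove the following.
\begin{enumerate}
\item Equation \eqref{inc} is well posed for every $x\in\overline{D(A)}$ (Theorem \ref{thm:wp}).
\item The LDP holds if $f(\cdot,u,\cdot)$ satisfies Cram\'er's condition for each fixed $u$, and the Lipschitz constant of $f$ has one exponential moment (Theorem \ref{thm:ldp}).
\item If $D(A)$ is dense, Cram\'er's condition is necessary (Theorem \ref{thm:nec}). The exponential moment of the Lipschitz constant cannot be weakened to a stretched exponential one (Remark \ref{rem:lip}).
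\item These results apply to \eqref{pme} for every $L$ and $\Psi$, and they contain the main theorem of \cite{WZ} (Theorem \ref{thm:pme}).
\end{enumerate}
The time-dependent and locally monotone operators of \cite{WZZ}, such as the Navier--Stokes operator, are not covered.

To our knowledge, even the well-posedness is new in this generality. C\'epa \cite{Ce} assumed that $D(A)$ has an interior point, as do Maticiuc, R\u a\c scanu, S\l omi\'nski and Topolewski \cite{MRST} for equations with jumps. In $\R^d$ this assumption was removed in \cite{GPS} by passing to the affine hull of $D(A)$, a reduction that we also make. For Wiener noise in a Hilbert space, R\u a\c scanu \cite{Ra} replaced it by a structural inequality for $A$ relative to a dense Banach subspace. Other results on multivalued equations use coercivity \cite{LiuS,FHL} or a subdifferential structure \cite{GRW}. An LDP for multivalued equations in $\R^d$ with Wiener noise was proved in \cite{RXZ}.

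Our main tool is Lemma \ref{lem:bv}: \emph{the contribution of $A$ to a solution always has finite variation in the directions of $D(A)-D(A)$.} Thus an estimate of the type assumed in \cite{Ra} is automatic on sufficiently many finite-dimensional subspaces. This allows us to use the pathwise method of \cite{Ce,Ra} for finite-dimensional noise, and then to pass to general noise by an $L^2$ estimate. The same lemma gives the continuity of the skeleton map by one integration by parts. For deterministic forcing, continuity results of this kind were obtained by Schechter \cite{Sc} when $A$ is continuous, is a subdifferential, or has a domain with interior, or when $\dim H<\infty$. As in \cite{WZ}, the LDP is derived from the weak convergence criterion of \cite{BDM,BCD,LSZZ}. We avoid square-exponential moments by estimating the large jumps path by path.

Section \ref{sec:pre} fixes the notation, and Section \ref{sec:main} gives the hypotheses and the results. Section \ref{sec:wp} solves the stochastic and the skeleton equations. The LDP is proved in Section \ref{sec:ldp} and its converse in Section \ref{sec:nec}. Section \ref{sec:pme} returns to \eqref{pme}.

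\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
Fix $T>0$ and a real separable Hilbert space $(H,\la\cdot,\cdot\ra,\|\cdot\|)$. The space $D([0,T];H)$ of c\`adl\`ag paths carries the Skorokhod topology. We write $\Var_t$ for total variation on $[0,t]$, and ``ucp'' for uniform convergence on $[0,T]$ in probability. Norms of operators from $\ell^2$ to $H$ are Hilbert--Schmidt norms. Constants $c$ may change from line to line.

\subsection{Poisson random measure and drivers}
Let $Z$ be a locally compact Polish space, let $\nu$ be a Borel measure on $Z$ that is finite on compact sets, and put $\nu_T=dt\otimes\nu$ on $[0,T]\times Z$. We work on the canonical space of a cylindrical Wiener process $W$ on $\ell^2$ and an independent Poisson random measure $\bar N$ on $[0,T]\times Z\times[0,\infty)$ with intensity $\nu_T\otimes dr$. The filtration is the usual augmented one. For predictable $\varphi\ge0$, set
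\[
N^\varphi(\Gamma)=\int1_\Gamma(t,z)1_{[0,\varphi(t,z)]}(r)\,\bar N(dt,dz,dr),\qquad \widetilde N^\varphi=N^\varphi-\varphi\nu_T.
\]

A \emph{driver} is an $H$-valued c\`adl\`ag process $M$, with $M(0)=0$, that is the sum of an adapted process of finite variation and a locally square-integrable martingale. Its scalar quadratic variation $[M]$ satisfies $\|M(t)\|^2=2\int_0^t\la M(s-),dM(s)\ra+[M](t)$. A driver is \emph{regular} if $M=\int_0^\cdot F\,ds+\fm$, with $F$ progressive, $\fm$ a martingale, and
\[
|M|_*^2:=\E\Big(\int_0^T\|F\|ds\Big)^2+\E\|\fm(T)\|^2<\infty.
\]
We use the following standard facts \cite{Me}. Let $U_n,U$ be c\`adl\`ag and adapted, with $U_n\to U$ ucp. Then $\int\la U_n(s-),dM\ra\to\int\la U(s-),dM\ra$ ucp. If moreover $|M_n|_*\to0$, then $M_n\to0$ and $\int\la U_n(s-),dM_n\ra\to0$ ucp.

\subsection{Maximal monotone operators}\label{sub:mm}
Let $A\subset H\times H$ be maximal monotone. The following facts are in \cite[Chapters II and III]{Br}. The set $\cC:=\overline{D(A)}$ is convex, and we denote by $\Pi$ the projection onto it. For $u\in\cC$, $(1+\delta A)^{-1}u\to u$ as $\delta\to0$. The operator $-A$ generates a continuous contraction semigroup $e^{-tA}$ on $\cC$. If $u\in D(A)$, then $Y(t)=e^{-tA}u$ is Lipschitz and has at every $t$ a right derivative $-\zeta(t)$, where $\zeta(t)\in AY(t)$ and $\zeta$ is bounded and right-continuous. Consequently, for $u\in\cC$, $(y,\eta)\in A$ and $s\le t$,
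\begin{equation}\label{sg}
\|e^{-tA}u-y\|^2\le\|e^{-sA}u-y\|^2-2\int_s^t\la\eta,e^{-rA}u-y\ra dr.
\end{equation}

Fix a dense sequence $(y_i,\eta_i)_{i\ge0}$ in the graph of $A$. Put
\[
H_d=\operatorname{span}\{y_i-y_0:i\le d\},\qquad H_\infty=\overline{\textstyle\bigcup_dH_d},
\]
and let $P_d$, $d\le\infty$, be the orthogonal projection onto $H_d$. Then $y_0+H_\infty$ is the closed affine hull of $D(A)$. By maximality, $Au+H_\infty^\perp=Au$ for all $u$, so any forcing orthogonal to $H_\infty$ is absorbed by $A$. Accordingly, \emph{all drivers are taken to be $H_\infty$-valued, and $b,\sigma,f$ are replaced by $P_\infty b,P_\infty\sigma,P_\infty f$}. This preserves the hypotheses below, and it changes nothing if $\cC=H$.

\subsection{The porous media operator}\label{sub:pm}
Write $|\cdot|_2$ and $\la\cdot,\cdot\ra_2$ for the norm and inner product of $L^2(\mu)$. Let $F_{1,2}=D(\sqrt{-L})$ and $\mathscr E(v,w)=\la\sqrt{-L}v,\sqrt{-L}w\ra_2$. Write $\Psi=\partial j$, where $j\ge0$ is convex and lower semicontinuous with $j(0)=0$, and let $j^*$ be its conjugate. We consider two settings.
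\begin{itemize}
\item[(I)] $\Psi$ is a Lipschitz function with constant $k_\Psi>0$. Here $V=F_{1,2}$, with squared norm $\mathscr E(v,v)+|v|_2^2$, and $\omega=k_\Psi/4$.
\item[(II)] $\Psi$ is arbitrary. Here $V$ is the completion of $F_{1,2}/\ker L$ for the squared norm $\mathscr E(v,v)$, and $\omega=0$.
\end{itemize}
In both settings $H=V^*$, and $-Lw:=\mathscr E(w,\cdot)\in H$ for $w\in V$. Setting (I) is that of \cite{RWX,WZ}. If $L$ is transient, the space $V$ in (II) is the extended Dirichlet space used in \cite{RRW,GRW}. If $L$ has a spectral gap, the two spaces $H$ coincide.

A function $u\in L^2(\mu)$ is regarded as an element of $H$ when $\la u,\cdot\ra_2$ is continuous for the norm of $V$, which is always so in (I). Define the convex lower semicontinuous functional
\[
J(w)=\inf\Big\{\liminf_n\int_Ej^*(w_n)d\mu:\ w_n\in F_{1,2},\ w_n\to w\text{ in }V\Big\},
\]
and the operator
\begin{equation}\label{Apm}
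A=\{(u,-Lw+\omega u):\ w\in V,\ u\in\partial J(w)\}.
\end{equation}
The relation $u\in\partial J(w)$ extends the pointwise relation $w\in\Psi(u)$ to all $u\in H$, and $A$ is maximal monotone; see Lemma \ref{lem:pm}. By \eqref{pme} we mean \eqref{inc} with this $A$, with $b(t,u)=\omega u$ and with $\sigma=0$.

\section{Hypotheses and main results}\label{sec:main}

Let $\Theta(r)=e^r-1-r$. Denote by $\cL$ the set of measurable $\chi:[0,T]\times Z\to[0,\infty)$ such that $\int\Theta(\lambda\chi)d\nu_T<\infty$ for \emph{some} $\lambda>0$. Denote by $\cM$ the set of those for which this holds for \emph{all} $\lambda>0$. Both are convex cones, and $\cM\subset\cL\subset L^2(\nu_T)$. In the notation of \cite{WZ}, $\cL=\bigcup_\varpi\mathcal H^\varpi\cap L_2(\nu_T)$ and $\cM=\mathcal H^\infty\cap L_2(\nu_T)$.

\medskip\noindent{\bf(H1)} $A$ is a maximal monotone operator on $H$.

\medskip\noindent{\bf(H2)} The maps $b,\sigma$ on $[0,T]\times\cC$ and $f$ on $[0,T]\times\cC\times Z$ are measurable. There are $l_0\in L^2(0,T)$ and $l\in\cL$ such that, for $u,v\in\cC$,
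\begin{gather*}
\|b(t,u)-b(t,v)\|+\|\sigma(t,u)-\sigma(t,v)\|\le l_0(t)\|u-v\|,\\
\|f(t,u,z)-f(t,v,z)\|\le l(t,z)\|u-v\|.
\end{gather*}
For one, hence every, $u\in\cC$, the functions $\|b(\cdot,u)\|$ and $\|\sigma(\cdot,u)\|$ belong to $L^2(0,T)$, and $\|f(\cdot,u,\cdot)\|\in L^2(\nu_T)$.

\medskip\noindent{\bf(H3)} (Cram\'er's condition) $\|f(\cdot,u,\cdot)\|\in\cM$ for every $u\in\cC$.

\medskip
Even without noise, solutions need not take values in $D(A)$. We therefore use a stochastic version of B\'enilan's integral solutions \cite{Be}. Jumps leaving $\cC$ are projected back, as in \cite{MRST}.

\begin{definition}\label{def:sol}
Let $x\in\cC$ and let $M$ be a driver. A $\cC$-valued c\`adl\`ag adapted process $X$ with $X(0)=x$ is a \emph{solution with driver $M$} of $dX+AXdt\ni dM$ if, almost surely,
\begin{equation}\label{jump}
X(t)=\Pi\big(X(t-)+\Delta M(t)\big),\qquad 0<t\le T,
\end{equation}
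and for every $(y,\eta)\in A$ the following process is nondecreasing:
\begin{equation}\label{R}
\begin{aligned}
R^{y,\eta}(t):={}&\|x-y\|^2-\|X(t)-y\|^2+2\int_0^t\la X(s-)-y,dM(s)\ra\\
&+[M](t)-2\int_0^t\la\eta,X(s)-y\ra ds.
\end{aligned}
\end{equation}
A solution of \eqref{inc} is a process $X^\epsilon$ that is a solution whose driver is the integral of the right-hand side of \eqref{inc}.
\end{definition}

Since $R^{y,\eta}$ is continuous in $(y,\eta)$, the exceptional null set can be chosen independently of $(y,\eta)$.

\begin{remark}\label{rem:strong}
A strong solution $X=x+M-\int_0^\cdot\zeta\,ds$, with $\zeta\in AX$ integrable, is a solution in this sense, because It\^o's formula gives $R^{y,\eta}=2\int_0^\cdot\la\zeta-\eta,X-y\ra ds$. The same computation applies to variational solutions when $A$ is densely defined and is the part in $H$ of a monotone operator in a Gelfand triple. If $M=\int_0^\cdot F\,ds$ is deterministic, we recover the integral solutions of $X'+AX\ni F$.
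\end{remark}

\begin{theorem}\label{thm:wp}
Assume {\bf(H1)} and {\bf(H2)}. For every $x\in\cC$ and $\epsilon\in(0,1]$, equation \eqref{inc} has a unique solution $X^\epsilon$, and $\E\sup_{t\le T}\|X^\epsilon(t)\|^2<\infty$.
\end{theorem}

A \emph{rate function} on a Polish space is a map $I$ into $[0,\infty]$ with compact level sets. A family $X^\epsilon$ satisfies the LDP with rate function $I$ if, for all open sets $O$ and all closed sets $O'$,
\[
\liminf_{\epsilon\to0}\epsilon\log\PP(X^\epsilon\in O)\ge-\inf_OI,\qquad
\limsup_{\epsilon\to0}\epsilon\log\PP(X^\epsilon\in O')\le-\inf_{O'}I.
\]

Let $\Phi(r)=r\log r-r+1$. For measurable $g:[0,T]\times Z\to[0,\infty)$, put $Q(g)=\int\Phi(g)d\nu_T$. Define
\[
S^N=\Big\{(h,g):\ h\in L^2(0,T;\ell^2),\ \tfrac12\int_0^T|h|^2dt\le N,\ Q(g)\le N\Big\},\qquad S=\bigcup_{N\ge1}S^N.
\]
We equip $S^N$ with the weak topology in $h$ and the vague topology of the measures $g\nu_T$. It is then compact and metrizable \cite[Appendix]{BCD}. The skeleton equation for $(h,g)\in S$ is
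\begin{equation}\label{skel}
\begin{gathered}
Y'(t)+AY(t)\ni F^{h,g}(t,Y(t)),\qquad Y(0)=x,\\
F^{h,g}(t,u):=b(t,u)+\sigma(t,u)h(t)+\int_Zf(t,u,z)(g(t,z)-1)\nu(dz).
\end{gathered}
\end{equation}
By Proposition \ref{prop:skel}, it has a unique solution $Y^{h,g}\in C([0,T];\cC)$.

\begin{theorem}\label{thm:ldp}
Assume {\bf(H1)}--{\bf(H3)}. For every $x\in\cC$, the family $X^\epsilon$ satisfies the LDP on $D([0,T];H)$ with the rate function
\begin{equation}\label{rate}
I(\phi)=\inf\Big\{\frac12\int_0^T|h|^2dt+Q(g):\ (h,g)\in S,\ \phi=Y^{h,g}\Big\},\qquad\inf\emptyset=\infty.
\end{equation}
\end{theorem}

The function $I$ is finite only on continuous paths, and Skorokhod convergence to a continuous path is uniform. Hence the two bounds also hold for every Borel set with its interior and closure taken in the uniform topology.

\begin{theorem}\label{thm:nec}
Assume {\bf(H1)}, {\bf(H2)} and $\cC=H$. The following are equivalent.
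\begin{enumerate}
\item[\rm(i)] {\bf(H3)} holds.
\item[\rm(ii)] For all $t_0\in[0,T)$ and $x\in H$, the solutions started from $x$ at time $t_0$ satisfy an LDP on $D([t_0,T];H)$ with a rate function that is infinite on discontinuous paths.
\end{enumerate}
If $f$ does not depend on $t$, they are also equivalent to:
\begin{enumerate}
\item[\rm(iii)] For every $x\in H$, the solutions started from $x$ at time $0$ satisfy an LDP on $D([0,T];H)$ with some rate function.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:pme}
Consider \eqref{pme} in setting {\rm(I)} or {\rm(II)}, and let $f$ satisfy {\bf(H2)} and {\bf(H3)} in the norm of $H$. For every $x\in\cC$ there is a unique solution $X^\epsilon$, and it satisfies the LDP on $D([0,T];H)$ with
\[
I(\phi)=\inf\{Q(g):\ \phi=Y^{0,g}\}.
\]
If $\Psi$ is defined on all of $\R$, then $\cC=H$, and {\bf(H3)} is necessary in the sense of Theorem \ref{thm:nec}. Under the hypotheses of \cite{WZ}, $X^\epsilon$ and $I$ are the solution and the rate function considered there.
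\end{theorem}

\begin{remark}
In setting (I), Theorem \ref{thm:pme} allows every $x\in F_{1,2}^*$, and $f$ need not map $L^2(\mu)$ into itself. To compare the moment conditions, take $Z=\R$, $\nu(dz)=e^{-|z|^\kappa}dz$ and $f(t,u,z)=z\vartheta(u)$, with $\vartheta$ Lipschitz and not identically zero. The results of \cite{WZ,WZZ} require $\kappa\ge2$. We obtain the LDP for all $\kappa>1$. It fails for some initial state if $\kappa=1$, and for all $0<\kappa\le1$ if $\vartheta$ is constant.
\end{remark}

\begin{remark}\label{rem:lip}
The assumption $l\in\cL$ cannot be replaced by a stretched exponential moment. Take $H=\R$, $A=b=\sigma=0$, $x=0$ and $Z=[0,\infty)$. Let $\nu([r,\infty))=e^{-r^\kappa}$ with $0<\kappa<1$, and let $f(t,u,z)=\min(1,z|u|)$. Then {\bf(H3)} holds, $l(t,z)=z$, and $X^\epsilon\equiv0$. Put $p(t)=\exp(-t^{-\kappa})$ and $g(t,z)=1+p(t)^{-1}1_{\{z\ge1/t\}}$. The path $\phi(t)=t$ solves \eqref{skel}. Since $\Phi(1+r)\le r\log(1+r)$, we have $Q(g)\le\int_0^T\log(1+1/p(t))dt<\infty$. So $\phi$ has finite cost, although it has a neighbourhood of probability zero.
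\end{remark}

We close this section with the entropy estimates that we need. Parts (i)--(iii) are variants of estimates in \cite{BCD}. Put
\[
q_N(\chi)=\sup_{Q(g)\le N}\int\chi|g-1|\,d\nu_T.
\]

\begin{lemma}\label{lem:ent}
\begin{enumerate}
\item[\rm(i)] If $\chi\in\cL$, then $q_N(\chi)<\infty$.
\item[\rm(ii)] If $0\le\chi_n\le\chi\in\cM$ and $\chi_n\to0$ a.e., then $q_N(\chi_n)\to0$.
\item[\rm(iii)] If $(h_n,g_n)\to(h,g)$ in $S^N$ and $|\psi|\in\cM$, then $\int\psi(g_n-g)d\nu_T\to0$.
\item[\rm(iv)] Under {\bf(H2)} and {\bf(H3)}, $\Lambda:=\sup_{u\in\mathcal K}\|f(\cdot,u,\cdot)\|\in\cM$ for every compact $\mathcal K\subset\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fenchel's inequality gives $s(g-1)\le\Theta(s)+\Phi(g)$ for $s\in\R$, and $\Theta(-s)\le\Theta(s)$ for $s\ge0$. Hence
\[
q_N(\chi)\le\lambda^{-1}\Big(N+\int\Theta(\lambda\chi)d\nu_T\Big),\qquad\lambda>0.
\]
This proves (i). For (ii), apply it to $\chi_n$, use dominated convergence, and then let $\lambda\to\infty$.

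In (iii), part (ii) reduces the claim to bounded $\psi$ with compact support. Such a $\psi$ is an a.e.\ limit of uniformly bounded continuous functions supported in one compact set. By (ii) again, it suffices to treat those, and for them the claim is vague convergence.

For (iv), choose $\lambda_0>0$ with $\int\Theta(\lambda_0l)d\nu_T<\infty$. Given $\lambda>0$, take a finite $\delta$-net $(u_i)$ in $\mathcal K$ with $\delta=\lambda_0/(2\lambda)$. Then $\Lambda\le\chi+\delta l$, where $\chi=\sum_i\|f(\cdot,u_i,\cdot)\|\in\cM$. By convexity, $2\Theta(\lambda\Lambda)\le\Theta(2\lambda\chi)+\Theta(\lambda_0l)$, which is integrable.
\end{proof}

\section{Well-posedness for the stochastic and skeleton equations}\label{sec:wp}

Throughout this section, all solutions start from a fixed $x\in\cC$.

\subsection{Finite variation along the domain}

For a driver $G$ and a c\`adl\`ag adapted process $\Xi$ with $\Xi(0)=0$, define the bilinear expression
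\[
B_t(G,\Xi)=\la G(t),\Xi(t)\ra-\int_0^t\la\Xi(s-),dG(s)\ra.
\]
If $G$ is $H_d$-valued and $P_d\Xi$ has finite variation, integration by parts shows that $B_t(G,\Xi)$ is the Stieltjes integral $\int_{(0,t]}\la G(s),dP_d\Xi(s)\ra$. In that case
\begin{equation}\label{B1}
|B_t(G,\Xi)|\le\sup_{s\le t}\|G(s)\|\,\Var_t(P_d\Xi).
\end{equation}
If instead $G$ has finite variation, then directly from the definition,
\begin{equation}\label{B2}
|B_t(G,\Xi)|\le2\Var_t(G)\sup_{s\le t}\|\Xi(s)\|.
\end{equation}
For $v\in H$ and $U=v+G-\Xi$, expanding the square gives
\begin{equation}\label{B3}
\|U(t)\|^2-2\int_0^t\la U(s-),dG(s)\ra-[G](t)=\|v-\Xi(t)\|^2-2B_t(G,\Xi).
\end{equation}

To a process $X$ and a driver $M$ we associate $K=x+M-X$. By \eqref{B3}, formula \eqref{R} becomes
\begin{equation}\label{RK}
R^{y,\eta}(t)=2\la x-y,K(t)\ra-\|K(t)\|^2+2B_t(M,K)-2\int_0^t\la\eta,X-y\ra ds.
\end{equation}
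We abbreviate $R^i=R^{y_i,\eta_i}$.

\begin{lemma}\label{lem:bv}
For each $d<\infty$ there is a constant $c_d$, depending only on $(y_i,\eta_i)_{i\le d}$, such that every solution satisfies
\[
\Var_t(P_dK)\le c_d\Big(\sum_{i=0}^dR^i(t)+\int_0^t(1+\|X(s)\|)ds\Big),\qquad t\le T.
\]
\end{lemma}

\begin{proof}
Subtracting two instances of \eqref{RK}, we get
\[
2\la K(t),y_i-y_0\ra=R^0(t)-R^i(t)+2\int_0^t\big(\la\eta_0,X-y_0\ra-\la\eta_i,X-y_i\ra\big)ds.
\]
The processes $R^i$ are nondecreasing and vanish at $0$. On $H_d$, the norm is equivalent to $\sum_{i\le d}|\la\cdot,y_i-y_0\ra|$. The assertion follows.
\end{proof}

\subsection{Additive noise}

Given solutions $X,X'$ with drivers $M,M'$, our aim is the comparison inequality
\begin{equation}\label{cmp}
\|X(t)-X'(t)\|^2\le2\int_0^t\la X(s-)-X'(s-),d(M-M')(s)\ra+[M-M'](t).
\end{equation}
By \eqref{B3}, it is equivalent to
\begin{equation}\label{cmpK}
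\|K(t)-K'(t)\|^2\le2B_t(M-M',K-K').
\end{equation}

A \emph{step driver} is a driver $m$ that is constant on each interval $[\tau_j,\tau_{j+1})$, where $0=\tau_0<\tau_1<\cdots$ are stopping times and a.s.\ only finitely many of them are at most $T$. Define $Y(0)=x$ and
\[
Y(t)=e^{-(t-\tau_j)A}Y(\tau_j)\ \text{ on }[\tau_j,\tau_{j+1}),\qquad
Y(\tau_{j+1})=\Pi\big(Y(\tau_{j+1}-)+\Delta m(\tau_{j+1})\big).
\]

\begin{lemma}\label{lem:step}
The process $Y$ is a solution with driver $m$. Moreover, \eqref{cmp} holds with $(X',M')=(Y,m)$, for every solution $X$ with any driver $M$.
\end{lemma}

\begin{proof}
Between jumps, the process $R^{y,\eta}$ associated with $Y$ is nondecreasing by \eqref{sg}. Its jump at $\tau_j$ is $\|Y(\tau_j-)+\Delta m(\tau_j)-y\|^2-\|Y(\tau_j)-y\|^2$, which is nonnegative because $\Pi$ is a contraction fixing $y$. So $Y$ is a solution.

Fix $j$ and $\delta>0$. For $t\ge\tau_j$, put $Y_\delta(t)=e^{-(t-\tau_j)A}(1+\delta A)^{-1}Y(\tau_j)$, and let $-\zeta$ be its right derivative. We argue pathwise. Take a partition $\tau_j\le s=t_0<\dots<t_n=t\le T$. On $(t_{i-1},t_i]$, apply Definition \ref{def:sol} to $X$ with $(y,\eta)=(Y_\delta(t_i),\zeta(t_i))$. Combine this with the identity
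\[
\|X(t_{i-1})-Y_\delta(t_i)\|^2=\|X(t_{i-1})-Y_\delta(t_{i-1})\|^2+2\int_{t_{i-1}}^{t_i}\la\zeta(r),X(t_{i-1})-Y_\delta(r)\ra dr.
\]
Summing over $i$ gives
\begin{align*}
&\|X(t)-Y_\delta(t)\|^2-\|X(s)-Y_\delta(s)\|^2\\
&\le2\int_s^t\la X(r-),dM(r)\ra-2\sum_i\la Y_\delta(t_i),M(t_i)-M(t_{i-1})\ra+[M](t)-[M](s)\\
&\quad+2\sum_i\int_{t_{i-1}}^{t_i}\Big(\la\zeta(r),X(t_{i-1})-Y_\delta(r)\ra-\la\zeta(t_i),X(r)-Y_\delta(t_i)\ra\Big)dr.
\end{align*}
Let the mesh tend to $0$. The last sum tends to $0$ by dominated convergence, since $\zeta$ is bounded and right-continuous and $X(r-)=X(r)$ for a.e.\ $r$. Since $Y_\delta$ is adapted and Lipschitz, summation by parts shows that the first sum tends to $\int_s^t\la Y_\delta,dM\ra$.

As $\delta\to0$, $Y_\delta(t)\to e^{-(t-\tau_j)A}Y(\tau_j)$ uniformly in $t$, so the stochastic integrals converge ucp. Put $U=X-Y$ and $G=M-m$. We have shown that
\[
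2\int_0^t\la U(r-),dG(r)\ra+[G](t)-\|U(t)\|^2
\]
is nondecreasing on each $[\tau_j,\tau_{j+1})$. Its jump at $\tau_j$ is $\|U(\tau_j-)+\Delta G(\tau_j)\|^2-\|U(\tau_j)\|^2$, which is nonnegative by \eqref{jump}. It vanishes at $0$, so \eqref{cmp} follows.
\end{proof}

\begin{lemma}\label{lem:max}
Suppose that \eqref{cmp} holds and that $M-M'=\int_0^\cdot F\,ds+\fm$, with $\fm$ a locally square-integrable martingale. There is a universal constant $c$ such that, for every stopping time $\tau\le T$,
\[
\E\sup_{t\le\tau}\|X(t)-X'(t)\|^2\le c\,\E\Big[\Big(\int_0^\tau\|F\|ds\Big)^2+[\fm](\tau)\Big].
\]
\end{lemma}

\begin{proof}
Put $U=X-X'$. We may assume that the right-hand side is finite and, by stopping, that $U(t-)$ is bounded on $[0,\tau]$. Since $[M-M']=[\fm]$, the Burkholder--Davis--Gundy inequality gives
\[
\E\sup_{t\le\tau}\|U(t)\|^2\le c\,\E\Big[\sup_{t\le\tau}\|U(t-)\|\Big(\int_0^\tau\|F\|ds+[\fm](\tau)^{1/2}\Big)\Big]+\E[\fm](\tau)<\infty.
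\]
Young's inequality completes the proof.
\end{proof}

\begin{proposition}\label{prop:add}
For every regular driver $M'$ there is a solution $X'$ such that \eqref{cmp} holds for every solution $X$ with any driver $M$. In particular, $X'$ is the only solution with driver $M'$.
\end{proposition}

\begin{proof}
{\bf Step 1: $M'$ is $H_d$-valued, $d<\infty$.} Sample $M'$ at the successive times at which it has moved by at least $1/k$. This gives $H_d$-valued step drivers $m^k$ with $\sup_t\|m^k(t)-M'(t)\|\le1/k$. Let $Y^k$ be the corresponding solutions, with associated processes $K^k$ and $R^{i,k}$.

Fix an integer $k_0\ge8(d+1)c_d+1$, and let $k\ge k_0$. Write $m^k=(m^k-m^{k_0})+m^{k_0}$. By \eqref{B1} and \eqref{B2},
\[
|B_t(m^k,K^k)|\le\frac2{k_0}\Var_t(P_dK^k)+2\Var_T(m^{k_0})\sup_{s\le T}\|K^k(s)\|.
\]
Sum \eqref{RK} over $i=0,\dots,d$ and apply Lemma \ref{lem:bv}. Since $Y^k=x+m^k-K^k$, we obtain
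\[
\sum_{i=0}^dR^{i,k}(t)+\|K^k(t)\|^2\le\frac12\sum_{i=0}^dR^{i,k}(t)+c\Big(1+\sup_{s\le T}\|K^k(s)\|\Big),\qquad t\le T,
\]
where $c$ is an a.s.\ finite random variable independent of $k$. This bounds first $\sup_t\|K^k(t)\|$ and then $\sum_iR^{i,k}(T)$, uniformly in $k$. By Lemma \ref{lem:bv},
\[
v:=\sup_{k\ge k_0}\Var_T(P_dK^k)<\infty\quad\text{a.s.}
\]
Lemma \ref{lem:step}, \eqref{cmpK} and \eqref{B1} now yield
\[
\sup_{t\le T}\|K^k(t)-K^n(t)\|^2\le4v\Big(\frac1k+\frac1n\Big),\qquad k,n\ge k_0.
\]
Hence $K^k\to K'$ and $Y^k\to X':=x+M'-K'$ uniformly, a.s.

The limit $X'$ is c\`adl\`ag, adapted and $\cC$-valued, and it satisfies \eqref{jump}. Moreover,
\begin{equation}\label{lim1}
B(m^k,K^k)=B(M',K^k)+B(m^k-M',K^k)\longrightarrow B(M',K')\quad\text{ucp},
\end{equation}
since the last term is at most $v/k$ in absolute value. By \eqref{RK}, each $R^{y,\eta}$ for $X'$ is a limit of nondecreasing processes. So $X'$ is a solution.

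Let $X$ be any solution, with driver $M$. By Lemma \ref{lem:step},
\begin{equation}\label{lim2}
\|K(t)-K^k(t)\|^2\le2B_t(M-M',K-K^k)+2B_t(M'-m^k,K-K^k).
\end{equation}
The last term is at most $2(\Var_T(P_dK)+v)/k$, and $\Var_T(P_dK)<\infty$ by Lemma \ref{lem:bv}. Letting $k\to\infty$ proves \eqref{cmpK}.

{\bf Step 2: general $M'$.} Let $X^d$ be the solution with driver $P_dM'$. By dominated convergence, $|P_dM'-M'|_*\to0$. By Step 1 and Lemma \ref{lem:max}, $\E\sup_t\|X^d(t)-X^{d'}(t)\|^2\to0$ as $d,d'\to\infty$. Let $X'$ be the limit. Property \eqref{jump} passes to the limit along an a.s.\ uniformly convergent subsequence.

Now repeat \eqref{lim1} and \eqref{lim2} with $P_dM'$ in place of $m^k$. The last term in each formula tends to $0$ ucp, this time because $|P_dM'-M'|_*\to0$. Hence $X'$ is a solution and \eqref{cmpK} holds.
\end{proof}

\subsection{Multiplicative noise and the skeleton equation}

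\begin{proof}[Proof of Theorem \ref{thm:wp}]
Let $U$ be a $\cC$-valued c\`adl\`ag adapted process with $\E\sup_t\|U(t)\|^2<\infty$. Inserting $U$ in the right-hand side of \eqref{inc} gives a regular driver, by {\bf(H2)}. Let $\mathcal TU$ be the solution with this driver. Comparing with $e^{-tA}x$, which has driver $0$, shows that $\E\sup_t\|\mathcal TU(t)\|^2<\infty$. By Proposition \ref{prop:add} and Lemma \ref{lem:max},
\[
\E\sup_{s\le t}\|\mathcal TU(s)-\mathcal TU'(s)\|^2\le c\int_0^t\Big(l_0(s)^2+\int_Zl(s,z)^2\nu(dz)\Big)\E\sup_{r\le s}\|U(r)-U'(r)\|^2ds.
\]
The kernel is integrable, so a power of $\mathcal T$ is a strict contraction. Its fixed point $X^\epsilon$ solves \eqref{inc}.

If $X$ is another solution, \eqref{cmp} holds for $X$ and $X^\epsilon$, because the driver of $X^\epsilon$ is regular. The same estimate, stopped when $\|X\|$ exceeds $n$, and Gronwall's lemma give $X=X^\epsilon$.
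\end{proof}

The proof also applies to $\epsilon=0$, that is, without the two noise terms. Comparing $X^\epsilon$ with $X^0$ by Lemma \ref{lem:max} and Gronwall's lemma, we get, under {\bf(H1)} and {\bf(H2)} alone,
\begin{equation}\label{lln}
\E\sup_{t\le T}\|X^\epsilon(t)-X^0(t)\|^2\le c\,\epsilon.
\end{equation}

For $(h,g)\in S^N$, put
\[
a^{h,g}(t)=\big(l_0(t)+\|b(t,x)\|+\|\sigma(t,x)\|\big)(1+|h(t)|)+\int_Z\big(l(t,z)+\|f(t,x,z)\|\big)|g(t,z)-1|\nu(dz).
\]
Under {\bf(H2)} and {\bf(H3)}, Lemma \ref{lem:ent}(i) gives a constant $c_N$ such that
\begin{equation}\label{a}
\begin{gathered}
\int_0^Ta^{h,g}dt\le c_N,\qquad\|F^{h,g}(t,u)\|\le a^{h,g}(t)(1+\|u-x\|),\\
\|F^{h,g}(t,u)-F^{h,g}(t,v)\|\le a^{h,g}(t)\|u-v\|.
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:skel}
Assume {\bf(H1)}--{\bf(H3)}. For each $(h,g)\in S$, equation \eqref{skel} has a unique solution $Y^{h,g}\in C([0,T];\cC)$. For all finite $N$ and $d$,
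\begin{equation}\label{skelbd}
\sup_{(h,g)\in S^N}\Big(\sup_{t\le T}\|Y^{h,g}(t)\|+\Var_T(P_dY^{h,g})\Big)<\infty.
\end{equation}
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:add} on a one-point probability space. Each deterministic driver $\int_0^\cdot F\,ds$ with $F\in L^1(0,T;H_\infty)$ has a solution, which is continuous by \eqref{jump}. For two such drivers, \eqref{cmp} gives
\begin{equation}\label{det}
\sup_{s\le t}\|Y(s)-Y'(s)\|\le2\int_0^t\|F-F'\|ds.
\end{equation}
With \eqref{a}, Picard iteration yields existence and uniqueness. Comparison with $e^{-tA}x$ and Gronwall's lemma bound $\sup_t\|Y^{h,g}(t)\|$ uniformly on $S^N$.

Write $Y=Y^{h,g}$ and $F=F^{h,g}(\cdot,Y)$. Then $\int_0^T\|F\|ds$ is bounded on $S^N$, and hence so is
\[
R^i(T)\le\|x-y_i\|^2+2\int_0^T\|Y-y_i\|\big(\|F\|+\|\eta_i\|\big)ds.
\]
Since $Y=x+\int_0^\cdot F\,ds-K$, Lemma \ref{lem:bv} bounds $\Var_T(P_dY)$.
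\end{proof}

\section{Large deviations: proof of Theorem \ref{thm:ldp}}\label{sec:ldp}

Set $\cG^0(h,g)=Y^{h,g}$. The construction of $X^\epsilon$ can be carried out in the augmented filtration generated by $(W,N^{\epsilon^{-1}})$. Hence $X^\epsilon=\cG^\epsilon(\sqrt\epsilon W,\epsilon N^{\epsilon^{-1}})$ for a measurable map $\cG^\epsilon$.

Let $\mathcal A^N$ be the set of predictable pairs $(h,\varphi)$ that lie in $S^N$ a.s.\ and have the following property: for some $n$ and some compact $Z_0\subset Z$, $1/n\le\varphi\le n$ on $Z_0$ and $\varphi=1$ off $Z_0$. We use the criterion of \cite[Theorem 4.2]{BDM} and \cite[Theorem 2.4]{BCD}, in the form given in \cite[Theorem 4.4]{LSZZ}. It states that \eqref{rate} is a rate function, and that the LDP holds, provided the following condition is satisfied for every $N$.

\begin{Condition}\label{cond}
(a) If $(h_n,g_n)\to(h,g)$ in $S^N$, then $\cG^0(h_n,g_n)\to\cG^0(h,g)$.

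(b) For every family $(h_\epsilon,\varphi_\epsilon)\in\mathcal A^N$, the distance between
\[
\cG^\epsilon\Big(\sqrt\epsilon W+\int_0^\cdot h_\epsilon ds,\ \epsilon N^{\epsilon^{-1}\varphi_\epsilon}\Big)\quad\text{and}\quad\cG^0(h_\epsilon,\varphi_\epsilon)
\]
tends to $0$ in probability as $\epsilon\to0$.
\end{Condition}

We verify both parts for the uniform distance.

\subsection{Proof of (a) in Condition \ref{cond}}

Put $Y=Y^{h,g}$, $U_n=Y^{h_n,g_n}-Y$ and
\[
w_n(s)=\sigma(s,Y(s))(h_n(s)-h(s))+\int_Zf(s,Y(s),z)(g_n(s,z)-g(s,z))\nu(dz).
\]
By \eqref{cmp}, \eqref{a} and Gronwall's lemma,
\begin{equation}\label{a1}
\sup_{t\le T}\|U_n(t)\|^2\le2e^{2c_N}\sup_{t\le T}\Big|\int_0^t\la U_n,w_n\ra ds\Big|.
\end{equation}
The range of $Y$ is compact, so $\|f(s,Y(s),z)\|$ belongs to $\cM$ by Lemma \ref{lem:ent}(iv).

We first bound the part of $w_n$ orthogonal to $H_d$. For all $n$,
\[
\int_0^T\|(1-P_d)w_n\|ds\le\sqrt{8N}\Big(\int_0^T\|(1-P_d)\sigma(s,Y(s))\|^2ds\Big)^{1/2}+2q_N\big(\|(1-P_d)f(\cdot,Y,\cdot)\|\big).
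\]
Call the right-hand side $\delta_d$. The coefficients are $H_\infty$-valued, so $\delta_d\to0$ by dominated convergence and Lemma \ref{lem:ent}(ii).

Next fix $d$, and put $v_n(t)=\int_0^tP_dw_nds$. For each $t$, $v_n(t)\to0$, by the weak convergence of $h_n$ and Lemma \ref{lem:ent}(iii), applied to the finitely many coordinates. If $t_n\to t$, then $v_n(t_n)-v_n(t)\to0$, by the Cauchy--Schwarz inequality and Lemma \ref{lem:ent}(ii). Therefore $v_n\to0$ uniformly. Integration by parts gives
\[
\Big|\int_0^t\la U_n,P_dw_n\ra ds\Big|\le\sup_{s\le T}\|v_n(s)\|\Big(\sup_{s\le T}\|U_n(s)\|+\Var_T(P_dU_n)\Big),
\]
and this tends to $0$ by \eqref{skelbd}.

Consequently, the upper limit of the right-hand side of \eqref{a1} is at most $c\,\delta_d$, with $c$ independent of $d$. Letting $d\to\infty$ proves (a).\qed

\subsection{Proof of (b) in Condition \ref{cond}}

Write $(h,\varphi)=(h_\epsilon,\varphi_\epsilon)$, and let $X$ and $Y$ be the two processes in (b).

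By Girsanov's theorem (see \cite{BDM}), there is an equivalent probability measure under which $W+\epsilon^{-1/2}\int_0^\cdot h\,ds$ is a cylindrical Wiener process and $N^{\epsilon^{-1}\varphi}$ is a Poisson random measure with intensity $\epsilon^{-1}\nu_T$. Under this measure, $X$ solves \eqref{inc} with these noises, because being a solution depends only on the joint law of the process and the noises. Definition \ref{def:sol} involves only semimartingale integrals and quadratic variations, which are unchanged by an equivalent change of measure. So under $\PP$, $X$ is a solution with driver
\[
\int_0^tF^{h,\varphi}(s,X(s))ds+\sqrt\epsilon\int_0^t\sigma(s,X(s))dW(s)+\epsilon\int_0^t\!\!\int_Zf(s,X(s-),z)\widetilde N^{\epsilon^{-1}\varphi}(dz,ds).
\]
The process $Y$ is adapted, since $\cG^0$ is continuous on $S^N$ and $Y(t)$ depends only on the controls up to time $t$. It is the solution with the regular driver $\int_0^\cdot F^{h,\varphi}(s,Y(s))ds$.

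Put $U=X-Y$, $\sigma_s=\sigma(s,X(s))$ and $f_{s,z}=f(s,X(s-),z)$. Proposition \ref{prop:add} and \eqref{a} give
\begin{equation}\label{b1}
\begin{aligned}
\|U(t)\|^2\le{}&2\int_0^ta^{h,\varphi}\|U\|^2ds+2\sqrt\epsilon\int_0^t\la U,\sigma_sdW\ra+\epsilon\int_0^t\|\sigma_s\|^2ds\\
&+2\epsilon\int_0^t\!\!\int_Z\la U(s-),f_{s,z}\ra\,d\widetilde N^{\epsilon^{-1}\varphi}+\epsilon^2\int_0^t\!\!\int_Z\|f_{s,z}\|^2\,dN^{\epsilon^{-1}\varphi}.
\end{aligned}
\end{equation}

By (a), the set $\mathcal K=\{Y^{h',g'}(t):(h',g')\in S^N,\ t\le T\}$ is compact. Let $\Lambda\in\cM$ be the function given by Lemma \ref{lem:ent}(iv) for this set, and put $\chi=\Lambda+l\in\cL$. Let $\tau=T\wedge\inf\{t:\|U(t)\|>1\}$. For $s\le\tau$ we have $\|U(s-)\|\le1$, so $X(s-)$ stays in a fixed bounded set and
\begin{equation}\label{b2}
\|f_{s,z}\|\le\Lambda(s,z)+l(s,z)\|U(s-)\|\le\chi(s,z).
\end{equation}
Fix $r\ge1$, and split the jump integrals in \eqref{b1} according to $\Gamma=\{\chi>r\}$ and its complement.

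\emph{Small jumps.} We have
\[
\int_{\Gamma^c}\chi^2\varphi\,d\nu_T\le\int\chi^2d\nu_T+r\,q_N(\chi)<\infty.
\]
Consider the two terms of \eqref{b1} that contain $\sigma$, and the two jump integrals restricted to $\Gamma^c$. Let $\rho$ be the sum of the suprema over $t\le\tau$ of their absolute values. By \eqref{b2} and Doob's inequality,
\begin{equation}\label{b3}
\E\rho\le c(r)\sqrt\epsilon,
\end{equation}
where $c(r)$ does not depend on $\epsilon$ or on the control.

\emph{Large jumps.} Define
\[
\gamma=\epsilon N^{\epsilon^{-1}\varphi}+\varphi\nu_T,\qquad\alpha=\int_\Gamma\Lambda\,d\gamma,\qquad\beta(t)=\int_{\Gamma\cap\{s\le t\}}l\,d\gamma.
\]
On $\Gamma$ we have $\varphi\le|\varphi-1|+\chi$. Hence
\begin{equation}\label{b4}
\E\alpha\le2q_N(\Lambda1_\Gamma)+2\int_\Gamma\chi^2d\nu_T=:\delta(r),\qquad\E\beta(T)\le2q_N(l)+2\int\chi^2d\nu_T.
\end{equation}
By Lemma \ref{lem:ent}(ii), $\delta(r)\to0$ as $r\to\infty$. The bound on $\E\beta(T)$ is finite and independent of $r$ and $\epsilon$.

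Let $t\le\tau$. By \eqref{b2}, the compensated integral in \eqref{b1}, restricted to $\Gamma$, is at most
\[
2\alpha+2\int_{(0,t]}\|U(s-)\|^2d\beta(s).
\]
At each atom of $N^{\epsilon^{-1}\varphi}$ in $\Gamma$, we have $\epsilon\Lambda\le\alpha$ and $\epsilon l\le\beta(T)$. So the last integral in \eqref{b1}, restricted to $\Gamma$, is at most
\[
2\alpha^2+2\beta(T)\int_{(0,t]}\|U(s-)\|^2d\beta(s).
\]

\emph{Conclusion.} Gronwall's lemma for Stieltjes integrals, applied to each path, yields
\[
\sup_{t\le\tau}\|U(t)\|^2\le(\rho+2\alpha+2\alpha^2)\exp\big(2c_N+2\beta(T)+2\beta(T)^2\big).
\]
Let $\theta\in(0,1)$ and $n\ge1$. If $\sup_{t\le T}\|U(t)\|>\theta$, then $\sup_{t\le\tau}\|U(t)\|>\theta$. Therefore
\[
\PP\Big(\sup_{t\le T}\|U(t)\|>\theta\Big)\le\PP(\beta(T)>n)+\PP\Big(\rho+2\alpha+2\alpha^2>\theta^2e^{-2c_N-2n-2n^2}\Big).
\]
Apply Markov's inequality with \eqref{b3} and \eqref{b4}. Let $\epsilon\to0$, then $r\to\infty$, and finally $n\to\infty$. This proves (b), and with it Theorem \ref{thm:ldp}.\qed

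\section{Necessity of Cram\'er's condition: proof of Theorem \ref{thm:nec}}\label{sec:nec}

Theorem \ref{thm:ldp} shows that (i) implies (ii) and (iii). Suppose that (i) fails, so that
\[
\int\Theta(\lambda\|f(t,x,z)\|)d\nu_T=\infty
\]
for some $x\in H$ and $\lambda>0$. Choose $\lambda_0>0$ with $\int\Theta(\lambda_0l)d\nu_T<\infty$, and put $\delta=\lambda_0/(6\lambda)$.

Compare the noiseless solution started from $x$ at time $t_0$ with $e^{-(t-t_0)A}x$, using \eqref{det}. We find $s_0\in(0,T]$, independent of $t_0$, such that this solution stays within $\delta/2$ of $x$ for $t_0\le t\le(t_0+s_0)\wedge T$. Choose an interval $[t_0,t_1]\subset[0,T]$ of length at most $s_0$ over which the above integral still diverges, and start $X^\epsilon$ from $x$ at time $t_0$.

Let $O_{t_1}$ be the set of paths in $D([t_0,T];H)$ having a jump of norm at least $1$ in $(t_0,t_1]$. This set is closed in the Skorokhod topology. We claim that
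\begin{equation}\label{n1}
\limsup_{\epsilon\to0}\epsilon\log\PP(X^\epsilon\in O_{t_1})\ge-4\lambda.
\end{equation}

Since $\|f(\cdot,x,\cdot)\|\in L^2(\nu_T)$ and the integral diverges, there are $r_n\to\infty$ with
\[
\nu_T\{(t,z):\ t_0<t\le t_1,\ \|f(t,x,z)\|>r_n\}\ge e^{-2\lambda r_n}.
\]
By Markov's inequality, $\nu_T\{l>r_n/(2\delta)\}\le ce^{-3\lambda r_n}$ for large $n$. Hence the sets
\[
\Gamma_n=\{(t,z):\ t_0<t\le t_1,\ \|f(t,x,z)\|>r_n,\ l(t,z)\le r_n/(2\delta)\}
\]
satisfy $\frac12e^{-2\lambda r_n}\le\nu_T(\Gamma_n)\le cr_n^{-2}$ for large $n$.

Take $\epsilon_n=2/r_n$. Let $\tau_n=\inf\{t\ge t_0:\|X^{\epsilon_n}(t)-x\|>\delta\}$, and let $\tau_n'$ be the first time at which $N^{\epsilon_n^{-1}}$ has an atom in $\Gamma_n$. By \eqref{lln}, and because $\epsilon_n^{-1}\nu_T(\Gamma_n)\to0$, we have $\PP(\tau_n\wedge\tau_n'\ge t_1)\to1$.

Since $\cC=H$, jumps are not projected. If $\tau_n'\le\tau_n\wedge t_1$, the jump of $X^{\epsilon_n}$ at $\tau_n'$ therefore has norm at least $\epsilon_n(r_n-\delta\cdot r_n/(2\delta))=1$. The compensation formula gives
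\begin{align*}
\PP(X^{\epsilon_n}\in O_{t_1})&\ge\E\,N^{\epsilon_n^{-1}}\big(\Gamma_n\cap\{t\le\tau_n\wedge\tau_n'\}\big)=\epsilon_n^{-1}\E\,\nu_T\big(\Gamma_n\cap\{t\le\tau_n\wedge\tau_n'\}\big)\\
&\ge\epsilon_n^{-1}\nu_T(\Gamma_n)\,\PP(\tau_n\wedge\tau_n'\ge t_1)\ge\tfrac14e^{-4\lambda/\epsilon_n}
\end{align*}
for large $n$. This proves \eqref{n1}.

If (ii) held, the rate function would be infinite on the closed set $O_{t_1}$, contradicting \eqref{n1}.

Finally, suppose that $f$ does not depend on $t$ and that (iii) holds with a rate function $I$. Then \eqref{n1} holds with $t_0=0$ and every $t_1\in(0,s_0]$. So each of the nested closed sets $O_{t_1}$ meets the compact set $\{I\le4\lambda+1\}$, and they have a common element. This is impossible, because c\`adl\`ag paths are right-continuous at $0$.\qed

\section{Porous media equations: proof of Theorem \ref{thm:pme}}\label{sec:pme}

\begin{lemma}\label{lem:pm}
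In both settings of Subsection \ref{sub:pm}, the operator \eqref{Apm} is maximal monotone. It contains $(u,-Lw+\omega u)$ whenever $u\in L^2(\mu)\cap H$, $w\in F_{1,2}$ and $w\in\Psi(u)$ a.e. If $\Psi$ is defined on all of $\R$, then $\cC=H$.
\end{lemma}

\begin{proof}
\emph{Monotonicity.} Let $u\in\partial J(w)$ and $u'\in\partial J(w')$. In (II), $-L:V\to H$ is the Riesz isometry, so $\la u-u',-L(w-w')\ra=(u-u')(w-w')\ge0$.

In (I), Fatou's lemma gives $J(w)=\int j^*(w)d\mu$, and we use this formula to extend $J$ to $L^2(\mu)$. The function $j^*(r)-r^2/(2k_\Psi)$ is convex. Hence $u\in\partial J(w)$ implies
\begin{equation}\label{sc}
u(v-w)\le J(v)-J(w)-\frac{|v-w|_2^2}{2k_\Psi},\qquad v\in V.
\end{equation}
Adding two such inequalities gives $(u-u')(w-w')\ge|w-w'|_2^2/k_\Psi$. The Riesz isometry is now $1-L$, and $\|\cdot\|\le|\cdot|_2$. Therefore
\[
\la u-u',-L(w-w')\ra\ge\frac{|w-w'|_2^2}{k_\Psi}-\|u-u'\|\,|w-w'|_2\ge-\omega\|u-u'\|^2.
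\]

\emph{Maximality.} Given $\phi\in H$, consider $(1+\omega)J(w)+\frac12\mathscr E(w,w)-\phi(w)$ on $V$. This functional is proper, convex, lower semicontinuous and coercive; in (I), coercivity follows from $J(w)\ge|w|_2^2/(2k_\Psi)$. At a minimizer $w$, we have $u:=(\phi+Lw)/(1+\omega)\in\partial J(w)$. Thus $\phi\in u+Au$, and Minty's theorem applies.

\emph{The pointwise relation.} If $w\in\Psi(u)$ a.e., then $j^*(v)\ge j^*(w)+u(v-w)$ pointwise, for every $v\in F_{1,2}$. Integrating and passing to the limit in the definition of $J$, we get $u\in\partial J(w)$.

\emph{Density.} The set $D(A)=D(\partial J^*)$ is dense in $\{J^*<\infty\}$ \cite[Proposition 2.11]{Br}. For $u\in L^2(\mu)\cap H$, we have $J^*(u)\le\int j(u)d\mu$. If $\Psi$ is everywhere defined, then $j$ is locally Lipschitz, so $\{J^*<\infty\}$ contains the linear space $L^1(\mu)\cap L^\infty(\mu)\cap H$. In (I), this space is clearly dense in $H$.

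In (II), the spectral theorem gives $\|(1-e^{tL})v\|\le\sqrt t\,|v|_2$. By the sub-Markov property and symmetry, the space contains $(1-e^{tL})v$ for all $v\in L^1(\mu)\cap L^\infty(\mu)$. Its closure therefore contains $(1-e^{tL})v$ for all $v\in L^2(\mu)$. By the spectral theorem again, $t^{-1}(1-e^{tL})w\to-Lw$ in $H$ as $t\to0$, for $w\in F_{1,2}$. These limits are dense in $H$.
\end{proof}

Lemma \ref{lem:pm} and Theorems \ref{thm:wp}--\ref{thm:nec} give all the assertions of Theorem \ref{thm:pme} except the last.

The hypotheses of \cite{WZ} imply {\bf(H2)} and {\bf(H3)} in setting (I). The solutions considered there, of both the stochastic and the skeleton equation, are c\`adl\`ag in $H$ and a.s.\ satisfy
\[
X\in L^2(0,T;L^2(\mu)),\qquad\int_0^\cdot\xi\,ds\in C([0,T];V),\qquad X=x+L\int_0^\cdot\xi\,ds+M.
\]
Here $\xi=\Psi(X)$, and $M$ is the noise term or the control term. By uniqueness, it suffices to show that such an $X$ satisfies Definition \ref{def:sol} with the driver $M+\omega\int_0^\cdot X\,ds$. Property \eqref{jump} is clear.

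Let $y\in\partial J(w)$ and $\eta=-Lw+\omega y$. It\^o's formula \cite{GK} in the Gelfand triple $L^2(\mu)\subset H\subset(L^2(\mu))^*$ of \cite{RWX} reads
\[
\|X(t)\|^2=\|x\|^2-2\int_0^t\big(\la\xi,X\ra_2-\la\xi,X\ra\big)dr+2\int_0^t\la X(r-),dM(r)\ra+[M](t).
\]
Also $\la Lv,u\ra=\la v,u\ra-u(v)$ for $v\in V$ and $u\in H$. Inserting these identities in \eqref{R}, we obtain, for $s<t$,
\begin{equation}\label{last}
\begin{aligned}
\tfrac12\big(R^{y,\eta}(t)-R^{y,\eta}(s)\big)={}&\int_s^t\la\xi-w,X\ra_2dr-y\Big(\int_s^t(\xi-w)dr\Big)\\
&+\int_s^t\big(\omega\|X-y\|^2-\la\xi-w,X-y\ra\big)dr.
\end{aligned}
\end{equation}

Apply \eqref{sc} with $u=y$ and $v=(t-s)^{-1}\int_s^t\xi\,dr\in V$. Its right-hand side is convex and lower semicontinuous in $v\in L^2(\mu)$, so Jensen's inequality gives
\[
y\Big(\int_s^t(\xi-w)dr\Big)\le\int_s^t\Big(J(\xi)-J(w)-\frac{|\xi-w|_2^2}{2k_\Psi}\Big)dr.
\]
Since $X\in\partial j^*(\xi)$ pointwise, we also have $J(\xi)-J(w)\le\la\xi-w,X\ra_2-|\xi-w|_2^2/(2k_\Psi)$. Hence the right-hand side of \eqref{last} is at least
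\[
\int_s^t\Big(\frac{|\xi-w|_2^2}{k_\Psi}-|\xi-w|_2\|X-y\|+\frac{k_\Psi}4\|X-y\|^2\Big)dr\ge0.
\]
Thus $R^{y,\eta}$ is nondecreasing, which completes the proof of Theorem \ref{thm:pme}.\qed

\begin{thebibliography}{99}\small
\bibitem{dA} A. de Acosta, Large deviations for vector-valued L\'evy processes, \emph{Stochastic Process. Appl.} 51 (1994), 75--115.
\bibitem{Be} Ph. B\'enilan, \emph{\'Equations d'\'evolution dans un espace de Banach quelconque et applications}, Th\`ese, Orsay, 1972.
\bibitem{Br} H. Br\'ezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.
\bibitem{BCD} A. Budhiraja, J. Chen, P. Dupuis, Large deviations for stochastic partial differential equations driven by a Poisson random measure, \emph{Stochastic Process. Appl.} 123 (2013), 523--560.
\bibitem{BD} A. Budhiraja, P. Dupuis, \emph{Analysis and Approximation of Rare Events}, Springer, 2019.
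\bibitem{BDM} A. Budhiraja, P. Dupuis, V. Maroulas, Variational representations for continuous time processes, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 47 (2011), 725--747.
\bibitem{Ce} E. C\'epa, Probl\`eme de Skorohod multivoque, \emph{Ann. Probab.} 26 (1998), 500--532.
\bibitem{FHL} W. Fan, W. Hong, W. Liu, Generalized Yosida approximation and multi-valued stochastic evolution inclusions, arXiv:2502.11640.
\bibitem{GS} A. Ganguly, P. Sundar, A class of stochastic partial differential equations with jumps in fluid dynamics: large and moderate deviation asymptotics, arXiv:2610.05837.
\bibitem{GPS} J. G. Garrido, P. P\'erez-Aros, M. Staudigl, Stochastic differential inclusions driven by maximal monotone operators with empty interiors, arXiv:2602.23145.
\bibitem{GRW} B. Gess, M. R\"ockner, W. Wu, SVI solutions to stochastic nonlinear diffusion equations on general measure spaces, \emph{J. Evol. Equ.} 24 (2024).
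\bibitem{GK} I. Gy\"ongy, N. V. Krylov, On stochastic equations with respect to semimartingales II. It\^o formula in Banach spaces, \emph{Stochastics} 6 (1982), 153--173.
\bibitem{LSZZ} W. Liu, Y. Song, J. Zhai, T. Zhang, Large and moderate deviation principles for McKean--Vlasov SDEs with jumps, \emph{Potential Anal.} 59 (2023), 1141--1190.
\bibitem{LiuS} W. Liu, M. Stephan, Yosida approximations for multivalued stochastic partial differential equations driven by L\'evy noise on a Gelfand triple, \emph{J. Math. Anal. Appl.} 410 (2014), 158--178.
\bibitem{LS} J. Lynch, J. Sethuraman, Large deviations for processes with independent increments, \emph{Ann. Probab.} 15 (1987), 610--627.
\bibitem{MRST} L. Maticiuc, A. R\u a\c scanu, L. S\l omi\'nski, M. Topolewski, C\`adl\`ag Skorokhod problem driven by a maximal monotone operator, arXiv:1306.1686.
\bibitem{Me} M. M\'etivier, \emph{Semimartingales}, de Gruyter, 1982.
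\bibitem{Ra} A. R\u a\c scanu, Deterministic and stochastic differential equations in Hilbert spaces involving multivalued maximal monotone operators, \emph{Panamer. Math. J.} 6 (1996), no. 3, 83--119; arXiv:1402.0748.
\bibitem{RRW} J. Ren, M. R\"ockner, F.-Y. Wang, Stochastic generalized porous media and fast diffusion equations, \emph{J. Differential Equations} 238 (2007), 118--152.
\bibitem{RXZ} J. Ren, S. Xu, X. Zhang, Large deviations for multi-valued stochastic differential equations, arXiv:0912.5271.
\bibitem{RWX} M. R\"ockner, W. Wu, Y. Xie, Stochastic porous media equation on general measure spaces with increasing Lipschitz nonlinearities, \emph{Stochastic Process. Appl.} 128 (2018), 2131--2151.
\bibitem{Sc} E. Schechter, Perturbations of regularizing maximal monotone operators, \emph{Israel J. Math.} 43 (1982), 49--61.
\bibitem{WZ} W. Wu, J. Zhai, Large deviations for stochastic generalized porous media equations driven by L\'evy noise, \emph{SIAM J. Math. Anal.} 56 (2024).
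\bibitem{WZZ} W. Wu, J. Zhai, J. Zhu, Large deviations for locally monotone stochastic partial differential equations driven by L\'evy noise, arXiv:2401.11385.
\bibitem{XZ} J. Xiong, J. Zhai, Large deviations for locally monotone stochastic partial differential equations driven by L\'evy noise, \emph{Bernoulli} 24 (2018), 2842--2874.
\end{thebibliography}
\end{document}
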